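\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\GG}{{\mathbb{G}}}
\newcommand{\LL}{{\mathbb{L}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\TT}{{\mathbb{T}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Uch}{\operatorname{Uch}}
\newcommand{\GL}{\operatorname{GL}}
\let\al=\alpha \let\eps=\epsilon \let\ze=\zeta \let\la=\lambda
\let\vhi=\varphi

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title[Imprimitive spetses and one Vandermonde identity]{Harish-Chandra
 theories, Ennola $d$-ality and Rouquier blocks for imprimitive spetses
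 from one Vandermonde identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle has proved that the unipotent characters of simple spetses obey all
Harish-Chandra and Howlett--Lehrer theories, admit Ennola $d$-alities, and are
compatible with Rouquier blocks. We give a short proof of this for the two
infinite series $G(m,1,n)$ and $G(m,m,n)$, treating both series, their
monomial twists and all cyclotomic polynomials at once. We do not obtain the
full theorem: for the primitive groups we only simplify the part concerning
Rouquier blocks, and that conditionally.
\end{abstract}

\maketitle

\section{Introduction}

A spets is a coset of a spetsial complex reflection group, equipped with data
that imitate the unipotent characters of a finite reductive group. These data
were constructed by Malle \cite{Ma95} for the imprimitive groups and by Brou\'e,
Malle and Michel \cite{BMM14} for the primitive ones. By
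\cite[Thm~1]{Ma26}, for every simple spets they satisfy Axioms 4.31, 4.32, 4.34
and 4.35 of \cite{BMM14} and are compatible with Rouquier blocks. The proof
there has two halves. For the infinite series it appeals to the main results of
\cite{Ma95} and \cite{BK02}. For the other groups it rests on tables of
parameters and on computer calculations.

We set out to simplify this proof and succeed only for the first half.

\begin{thmA}   \label{thm:A}
 Let $m\ge2$, and let $W$ be $G(m,1,n)$ with $n\ge1$ or $G(m,m,n)$ with
 $n\ge3$. Let $\vhi$ be a root of unity times an element of $G(m,1,n)$. Then
 the unipotent characters of $(\CC^n,W\vhi)$ satisfy all Harish-Chandra and
 Howlett--Lehrer theories, with locally determined parameters, satisfy Ennola
 $d$-ality, and are compatible with the Rouquier blocks of all relative Hecke
 algebras.
\end{thmA}

The precise assertions are Theorem~\ref{thm:HC}, Corollary~\ref{cor:local} and
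Theorems~\ref{thm:Ennola} and~\ref{thm:fam}. Equivariance is proved under
$\CC^\times G(m,1,n)$. This is the whole normaliser of $W$ unless $W$ is
$G(2,1,2)$, $G(2,2,4)$ or $G(3,3,3)$.

\emph{This falls short of \cite[Thm~1]{Ma26}.} We do not treat the primitive
groups, the symmetric and dihedral groups, or the non-monomial twists and
automorphisms of the three groups just named. For primitive groups we have only
Proposition~\ref{prop:prim}, which assumes the Howlett--Lehrer formula and
leaves out two pairs of families of $G_{34}$.

Our method is to regard a symbol as a finite subset of the group of monomials
$\omega x^k$ with $\omega^m=1$. A cyclotomic polynomial singles out an infinite
cyclic subgroup, whose cosets are the runners of an abacus. Unipotent degrees
and Schur elements are both Vandermonde quotients, and comparing them becomes a
telescoping product (Proposition~\ref{prop:key}). Ennola $d$-ality is an
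automorphism of the group of monomials.

The statements in Theorem~\ref{thm:A} are not new. Symbols, their cores and
quotients, and the resulting relative Weyl groups and parameters all come from
\cite{Ma95}, the closest earlier work. Separating Rouquier blocks by
Jucys--Murphy elements is an idea of Brou\'e and Kim \cite{BK02}. What we
contribute is the short common derivation. From \cite{Ma95} it uses only the
definitions of unipotent characters, degrees and families, and it uses no
result of \cite{BK02} or \cite{Ma26}. Its other inputs are standard facts on
Hecke algebras, stated where needed. The main one is the formula for Schur
elements from \cite{GIM}, on which \cite{Ma26} relies as well.

Section~\ref{sec:HC} deals with Harish-Chandra theories,
Section~\ref{sec:Ennola} with Ennola $d$-ality, and Section~\ref{sec:fam} with
families. Section~\ref{sec:prob} records what remains to be done.

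\section{$\Phi$-Harish-Chandra theories}   \label{sec:HC}

\subsection{Symbols and unipotent degrees}
Write $\mu_k$ for the group of $k$th roots of unity,
$\ze_k=\exp(2\pi i/k)$, and $\mu=\mu_m$. Let $\nu:G(m,1,n)\to\mu$ be the
product of the non-zero matrix entries. We handle the two series together by
fixing $\delta\in\{0,1\}$ and putting
$$W_n=G(m,1,n)\ \text{ if }\delta=1,\qquad
  W_n=G(m,m,n)=\ker\nu\ \text{ if }\delta=0.$$
For $\eps\in\mu$ let $\GG_n(\eps)=(\CC^n,W_n\vhi)$, where $\vhi\in G(m,1,n)$
has $\nu(\vhi)=\eps^{-1}$. When $\delta=1$, all conditions on $\eps$ are to be
ignored. Other scalar twists are dealt with in Section~\ref{sec:Ennola}.
Small ranks occur in Levi subspetses, so we allow every $n\ge0$, with $\eps=1$
if $n=0$.

We normalise the $x'$-part $P_\GG$ of an order polynomial to have constant
term~$1$. For $\GG=\GG_n(\eps)$ it equals $1$ if $n=0$, and otherwise
$$P_\GG=\prod_{i=1}^n(1-x^{mi})\quad(\delta=1),\qquad
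  P_\GG=(1-\eps x^n)\prod_{i=1}^{n-1}(1-x^{mi})\quad(\delta=0).$$

Let $M=\{\omega x^k\mid\omega\in\mu,\ k\in\ZZ\}$, and let $M^+$ be its set of
elements of degree $k\ge0$. A \emph{symbol} is a subset $X\subset M^+$ of size
$mr+\delta$ for some $r\ge0$. In the usual notation, row $j$ of the symbol lists
the $k$ with $\ze_m^jx^k\in X$. Put
$$n(X)=\sum_{b\in X}\deg b-m\binom r2-\delta r,\qquad
  \eps(X)=(-1)^{(m-1)r}\prod_{b\in X}b(1).$$
Let $s(X)$ be the order of the stabiliser of $X$ in $\mu$. It divides both $m$
and $|X|$, so $s(X)=1$ if $\delta=1$. Symbols are taken up to the \emph{shift}
$X\mapsto\mu\cup xX$ and the \emph{rotations} $X\mapsto\omega X$,
$\omega\in\mu$. These preserve $n(X)$, $s(X)$ and, for $\delta=0$, $\eps(X)$.

For a finite set $Y$ let $\Delta(Y)$ be the product of the differences $b-c$
over all two-element subsets $\{b,c\}$ of $Y$. It is defined up to sign. Put
$$\theta(b)=\prod_{\substack{c\in M^+\\ \deg c<\deg b}}\Big(1-\frac bc\Big)
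  =\prod_{j=1}^{\deg b}(1-x^{mj}),\qquad
  F(X)=\frac{\Delta(X)}{\Delta(\mu)^r\,x^{e(r)}\prod_{b\in X}\theta(b)},$$
where $e(r)=\sum_{j=0}^{r-1}\binom{mj+\delta}2$. Up to sign $F$ is invariant
under rotation, because $m$ divides $2\binom{|X|}2$. It is also invariant under
the shift, because
$$\Delta(\mu\cup xX)=\pm\Delta(\mu)\,x^{\binom{|X|}2}\Delta(X)
  \prod_{b\in X}\frac{\theta(xb)}{\theta(b)}.$$

In this notation the definition of \cite{Ma95} reads as follows. For $n\ge1$,
the unipotent characters of $\GG=\GG_n(\eps)$ are the pairs $(X,j)$, where $X$
is a class of symbols with $n(X)=n$ and $\eps(X)=\eps$, and $j\in\ZZ/s(X)\ZZ$.
The element $t=\diag(\ze_m,1,\dots,1)$ acts by $j\mapsto j+1$. The degrees,
normalised so that the trivial character has degree~$1$, are
\begin{equation}   \label{eq:deg}
  \Deg(X,j)=\pm\,\frac{m^{1-\delta}}{s(X)}\,P_\GG\,F(X).
\end{equation}
For $n=0$ there is one class of symbols and a single character, of degree~$1$,
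and \eqref{eq:deg} still holds.

\subsection{Cores and Schur elements}
Fix a cyclotomic polynomial $\Phi$ over $\QQ(\ze_m)$, which is the field of
definition of $\GG_n(\eps)$ for the groups in Theorem~\ref{thm:A}. Let $\ze$ be
a root of $\Phi$, let $d$ be its order modulo $\mu$, and put
$$y=(x/\ze)^d\in M,\qquad \ell=md.$$
Evaluation at $\ze$ maps $M$ onto $\mu\langle\ze\rangle=\mu_\ell$, with kernel
$\langle y\rangle$. Note that $y$ depends only on $\Phi$. The $\ell$ fibres of
$M^+\to\mu_\ell$ are the \emph{runners}. Each is a progression
$b,by,by^2,\dots$ with $0\le\deg b<d$.

Sliding the elements of a symbol $X$ down their runners as far as possible
gives its \emph{core} $X_0$. Let $Q_\eta$ be the lowest element of the runner
over $\eta\in\mu_\ell$ which is not in $X_0$. The elements of $X$ on this runner
are the $Q_\eta y^{\al^\eta_i-i}$, $i=1,2,\dots$, for a partition $\al^\eta$.
The multipartition $\al=(\al^\eta)_\eta$ is the \emph{quotient} of $X$, and its
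size $w$ is the \emph{weight}. Then
\begin{equation}   \label{eq:rank}
  n(X)=n(X_0)+dw,\qquad \eps(X)=\eps(X_0)\,\ze^{-dw}.
\end{equation}
Taking cores commutes with shifts and rotations, and these multiply the set
$Q=\{Q_\eta\}$ by a common factor. After shifting, we may and do assume that
$X_0$ has at least $w$ elements on each runner. Then every $\ell$-partition of
$w$ is the quotient of exactly one symbol with core $X_0$.

\begin{lem}   \label{lem:pole}
 $F(X)$ has a pole of order exactly $w$ at $x=\ze$.
\end{lem}

\begin{proof}
For $b\ne c$ in $M^+$, the difference $b-c$ vanishes at $\ze$ exactly when $b$
and $c$ lie on the same runner, and then the zero is simple. So the order of
$\prod_{b\in X}\theta(b)$ counts the pairs $(b,c)$ with $b\in X$ and $c$ below
$b$ on its runner. The order of $\Delta(X)$ counts those pairs with $c\in X$.
The remaining pairs number $w$.
\end{proof}

The Ariki--Koike algebra of $G(\ell,1,w)$ has generators $T_0,\dots,T_{w-1}$,
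subject to the braid relations of type $B$ and
$$\prod_\eta(T_0-U_\eta)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\ge1).$$
Its Schur elements $S_\al(q,U)$ are homogeneous of degree zero in $U$. To
describe them, fix $L\ge w$ and put
$$Y_\al=\{U_\eta q^{\al^\eta_i+L-i}\mid\eta\in\mu_\ell,\ 1\le i\le L\},\qquad
  g(U_\eta q^k)=\prod_{j=1}^k\prod_{\eta'}
  \Big(1-\frac{q^jU_\eta}{U_{\eta'}}\Big).$$
The formula of Geck, Iancu and Malle \cite{GIM}, reproduced in
\cite[\S2]{CJ12}, says that $(1-q)^wS_\al$ equals
$\pm\prod_{b\in Y_\al}g(b)/\Delta(Y_\al)$ times a factor independent of $\al$
and $w$. As $S_\emptyset=1$, this means
\begin{equation}   \label{eq:GIM}
 (1-q)^wS_\al(q,U)=\pm\frac{\Delta(Y_\emptyset)}{\Delta(Y_\al)}\cdot
  \frac{\prod_{b\in Y_\al}g(b)}{\prod_{b\in Y_\emptyset}g(b)}.
\end{equation}

\begin{prop}   \label{prop:key}
 If $X$ has core $X_0$, quotient $\al$ and weight $w$, then
 $$F(X)=\pm\frac{F(X_0)}{(1-y)^w\,S_\al(y,Q)}.$$
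\end{prop}

\begin{proof}
Take $L=w$, $q=y$ and $U_\eta=Q_\eta y^{-L}\in M^+$, so that
$S_\al(y,U)=S_\al(y,Q)$. Let $Z$ consist of the elements of $M^+$ lying
strictly below $U_\eta$ on its runner, for some $\eta$. Then $X=Z\sqcup Y_\al$
and $X_0=Z\sqcup Y_\emptyset$. For $b\in M^+\setminus Z$ put
$$h(b)=\theta(b)^{-1}\prod_{c\in Z}(1-b/c).$$
Since $|Y_\al|=|Y_\emptyset|$, the definition of $F$ gives
\begin{equation}   \label{eq:ratio}
 \frac{F(X)}{F(X_0)}=\pm\frac{\Delta(Y_\al)}{\Delta(Y_\emptyset)}\cdot
  \frac{\prod_{b\in Y_\al}h(b)}{\prod_{b\in Y_\emptyset}h(b)}.
\end{equation}
Let $B=\{c\in M\mid -d\le\deg c<0\}$. Moving one step down each runner shows
that $y^{-1}(Z\sqcup\{U_\eta\}_\eta)=Z\sqcup B$. Hence
$$\prod_{c\in Z}\Big(1-\frac{yb}c\Big)\prod_\eta\Big(1-\frac{yb}{U_\eta}\Big)
  =\prod_{c\in Z}\Big(1-\frac bc\Big)\prod_{c\in B}\Big(1-\frac bc\Big).$$
Also $\theta(yb)=\theta(b)\prod_{c\in B}(1-b/c)$. Dividing, we get
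$$\frac{h(yb)}{h(b)}=\prod_\eta\Big(1-\frac{yb}{U_\eta}\Big)^{-1}
  =\frac{g(b)}{g(yb)}.$$
So $gh$ is constant on each runner outside $Z$. Both $Y_\al$ and $Y_\emptyset$
have $L$ elements on each runner, so the product of \eqref{eq:GIM} and
\eqref{eq:ratio} is $\pm1$.
\end{proof}

\subsection{Cuspidal pairs}
Let $\GG=\GG_n(\eps)$ with $n\ge1$, and $W=W_n$. Its $\Phi$-split Levi
subspetses are the $\LL=(\CC^n,W_Eu)$, where $u\in W\vhi$, $E$ is a subspace of
the $\ze$-eigenspace of $u$, and $W_E$ is the pointwise stabiliser of $E$. A
character $\la\in\Uch(\LL)$ is \emph{$\Phi$-cuspidal} if $P_\LL/\Deg\la$ vanishes
at $\ze$ to the same order as the order polynomial of the centre of $\LL$.
Let $\TT$ be the torus defined by a monomial $d$-cycle whose entries have
product $\ze^d$. Thus $P_\TT=1-y$.

\begin{lem}   \label{lem:pairs}
 Up to $W$-conjugacy, the $\Phi$-cuspidal pairs of $\GG$ are the following.
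 \begin{enumerate}[\rm(a)]
  \item The pairs $(\GG,(X,j))$ where $X$ is a core.
  \item One pair $(\LL,\la)$ for each $w\ge1$ and each class of cores $X_0$
   with $n_0:=n(X_0)=n-dw$ and $\eps_0:=\eps(X_0)=\eps\ze^{dw}$. Here
   $\LL=\TT^w\times\GG_{n_0}(\eps_0)$ and $\la$ has symbol $X_0$.
 \end{enumerate}
 In case {\rm(b)}, $W_\GG(\LL,\la)$ acts on the $\ze$-eigenspace of $\TT^w$ as
 the reflection group $G(\ell,s_0,w)$, where $s_0=s(X_0)$.
\end{lem}

\begin{proof}
Given $\LL$, choose $v\in E$ with stabiliser $W_E$. Let $n_0$ be the number of
its zero coordinates, and group the other coordinates by their class in
$\CC^\times/\mu$. Then $W_E$ is the product of $W_{n_0}$ and one symmetric group
for each class. As $uv=\ze v$, the element $u$ permutes the classes in cycles of
length $d$. A cycle of classes of size $k$ contributes to $\LL$ a factor
$\GL_k(y)$, that is, $\GL_k$ with $x$ replaced by $y$.

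By the hook formula, no unipotent degree of $\GL_k(y)$ vanishes at $y=1$. Its
order vanishes there to order $k$, and that of its centre to order~$1$. So if
$\LL$ has a cuspidal character then every $k$ is $1$, and
$\LL=\TT^w\times\GG_{n_0}(\eps_0)$ with $n=n_0+dw$ and $\eps_0=\eps\ze^{dw}$.
Conversely every such $\LL$ is $\Phi$-split: take for $E$ the $\ze$-eigenspace
of $\TT^w$. We use this $E$ from now on.

The last factor has trivial centre unless $\delta=0$ and $n_0=1$, when it is a
torus of order $1-\eps_0x$. If this torus is $\TT$, we absorb it into $\TT^w$.
Then \eqref{eq:deg} and Lemma~\ref{lem:pole} show in all cases that the cuspidal
characters of $\LL$ are those whose symbol is a core.

Let $w\ge1$. All the $\LL$ with this $w$ are conjugate under $G(m,1,n)$. The
stabiliser of one of them is $C\times G(m,1,n_0)$, where $C$ is the centraliser
in $G(m,1,dw)$ of the product of the $w$ cycles. The centraliser of one cycle in
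$G(m,1,d)$ is generated by that cycle and the scalars $\mu$, and it acts
faithfully on the $\ze$-eigenline as $\mu_\ell$. So $C$ acts on $E$ as
$G(\ell,1,w)$. An element multiplying the eigenline by $z$ has $\nu=z^d$, as one
sees from the product of the coordinates of an eigenvector. Thus $\nu(c)$ is the
$d$th power of the product of the non-zero entries of $c\in C$ on $E$. In
particular $\nu(C)=\mu$, so the $\LL$ are already conjugate under $W$.

If $\delta=1$, then $W_\GG(\LL)=C$ and $s_0=1$. If $\delta=0$ and $n_0=0$, then
$W_\GG(\LL)=C\cap\ker\nu=G(\ell,m,w)$ and $s_0=m$. If $\delta=0$ and $n_0\ge1$,
then $W_\GG(\LL)\cong C$, and $c\in C$ acts on the last factor through an
element with $\nu=\nu(c)^{-1}$. So $C$ permutes the $s_0$ characters $(X_0,j)$
transitively, with stabiliser $\{c\mid\nu(c)^{m/s_0}=1\}=G(\ell,s_0,w)$.
\end{proof}

\subsection{Harish-Chandra and Howlett--Lehrer theory}
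For a pair as in Lemma~\ref{lem:pairs}(a), let $\Uch(\GG,(\GG,\la))=\{\la\}$,
with trivial Hecke algebra. For a pair as in~(b), let $\Uch(\GG,(\LL,\la))$
consist of the $(X,j)\in\Uch(\GG)$ whose core lies in the class of $X_0$.

In case (b), fix a representative $X_0$ and let $\tilde\cH$ be the Ariki--Koike
algebra with parameters $(y,Q)$. The set $Q$ is stable under $\mu_{s_0}$, so
$\tilde\cH$ is graded by $\ZZ/s_0\ZZ$, with $T_0$ of degree~$1$ and the other
generators of degree~$0$. Let $\cH_\GG(\LL,\la)$ be the part of degree zero. We
use the following Clifford theory, see \cite{Ar95} and \cite[\S1.3]{Ch10}.
\begin{itemize}
 \item $\cH_\GG(\LL,\la)$ is the Hecke algebra of $G(\ell,s_0,w)$. Its
  parameters are $Q_\eta^{s_0}$, $\eta\in\mu_\ell/\mu_{s_0}$, at the diagonal
  reflections, and $(y,-1)$ at the other reflections.
 \item Its irreducible characters are the $\chi_{\al,j}$. Here $\al$ is an
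  $\ell$-partition of $w$ taken modulo the action of $\mu_{s_0}$ on the
  components, $s(\al)$ is the order of its stabiliser, and $j\in\ZZ/s(\al)\ZZ$.
  The character $\al$ of $\tilde\cH$ restricts to $\sum_j\chi_{\al,j}$, and
  conjugation by $T_0$ sends $j$ to $j+1$.
 \item The Schur element of $\chi_{\al,j}$ is $(s(\al)/s_0)\,S_\al(y,Q)$.
\end{itemize}
Since $y=(x/\ze)^d$ and $Q_\eta=\eta\,(x/\ze)^{\deg Q_\eta}$, this is a
cyclotomic specialisation.

\begin{thm}   \label{thm:HC}
 The sets $\Uch(\GG,(\LL,\la))$, for $(\LL,\la)$ running over the
 $\Phi$-cuspidal pairs modulo $W$, partition $\Uch(\GG)$. Each
 $W_\GG(\LL,\la)$ is a reflection group, and there are equivariant bijections
 $\Irr\cH_\GG(\LL,\la)\to\Uch(\GG,(\LL,\la))$, $\chi\mapsto\rho_\chi$, with
 $$\Deg\rho_\chi=\pm\Deg\la\cdot\frac{P_\GG}{P_\LL}\cdot S_\chi^{-1}.$$
\end{thm}

\begin{proof}
The first two claims follow from \eqref{eq:rank} and Lemma~\ref{lem:pairs}. The
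rest is trivial when $\LL=\GG$, so let $w\ge1$. Send $\chi_{\al,j}$ to $(X,j)$,
where $X$ has core $X_0$ and quotient $\al$. Two symbols with core $X_0$ are
equivalent exactly when they differ by a rotation fixing $X_0$. So
$s(X)=s(\al)$, and the map is a bijection.

Write $P_\LL=(1-y)^wP_0$. By \eqref{eq:deg} and Proposition~\ref{prop:key},
$$\Deg(X,j)=\pm\frac{m^{1-\delta}P_0F(X_0)}{s_0}\cdot\frac{P_\GG}{(1-y)^wP_0}
  \cdot\frac{s_0}{s(\al)\,S_\al(y,Q)}.$$
The three factors are $\pm\Deg\la$, $P_\GG/P_\LL$ and $S_\chi^{-1}$.

Scalars act trivially, so equivariance need only be checked for $t$. Modulo $W$
we may replace $t$ by $\diag(\ze_\ell,1,\dots,1)\in C$, which also has
$\nu=\ze_m$. This element fixes $(\LL,\la)$ and acts on $\Irr\cH_\GG(\LL,\la)$
as conjugation by $T_0$. So it acts by $j\mapsto j+1$ on both sides.
\end{proof}

\begin{exmp}
Take $W=G(6,6,3)$, $\ze=1$, and
$X_0=\{1,x,\ze_6,\ze_6x,\ze_6^2,\ze_6^5\}$, a core with $n(X_0)=2$. The lowest
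vacant positions are
$Q=\{x^2,\ze_6x^2,\ze_6^2x,\ze_6^3,\ze_6^4,\ze_6^5x\}$. Multiplied by
$\ze_6^{-1}$, these are the parameters given for this pair in
\cite[\S5]{Ma26}.
\end{exmp}

\subsection{Local determination of parameters}
Keep $\LL=(\CC^n,W_Eu)$ as above. For a reflecting hyperplane $H\subset E$ of
$W_\GG(\LL,\la)$ put $\GG_H=(\CC^n,W_Hu)$.

\begin{cor}   \label{cor:local}
 The parameters of $\cH_\GG(\LL,\la)$ at $H$ are those of
 $\cH_{\GG_H}(\LL,\la)$.
\end{cor}

\begin{proof}
Apply the first paragraph of the proof of Lemma~\ref{lem:pairs} to a generic
vector of $H$. If $H$ is a coordinate hyperplane of $E$, then
$\GG_H=\TT^{w-1}\times\GG_{n_0+d}(\eps_0\ze^{-d})$. The core is still $X_0$, so
the parameters are again the $Q_\eta^{s_0}$. Otherwise
$\GG_H=\TT^{w-2}\times\GL_2(y)\times\GG_{n_0}(\eps_0)$, and the Hecke algebra of
$\GL_2(y)$ has parameters $(y,-1)$.
\end{proof}

\section{Ennola $d$-ality}   \label{sec:Ennola}

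We first recall the families of \cite[4C and~6D]{Ma95}. If $X$ is $\mu$-stable,
each $(X,j)$ forms a family by itself. Two other characters lie in the same
family when their symbols, shifted to equal size, have the same multiset of
degrees.

For a root of unity $z$ put $\GG_z=(\CC^n,Wz\vhi)$, and let $\sigma$ be the
substitution $x\mapsto z^{-1}x$.

\begin{thm}   \label{thm:Ennola}
 There is an equivariant bijection $E_z:\Uch(\GG)\to\Uch(\GG_z)$ which sends
 families to families and satisfies $\Deg E_z(\rho)=\pm\sigma(\Deg\rho)$. If
 $(\LL,\la)$ is a $\Phi$-cuspidal pair, then $(\LL_z,E_z(\la))$ is a
 $\sigma(\Phi)$-cuspidal pair. The map $E_z$ matches their series, and $\sigma$
 matches the parameters of their Hecke algebras.
\end{thm}

All our parameters lie in $\CC(x)$. So the map $E_\xi$ required in \cite{Ma26},
where $z=\xi^{|Z(W)|}$, can be taken to be $E_z$.

\begin{proof}
Let $z\in\mu$. Then $\GG_z=\GG_n(\eps z^{-n})$ and $P_{\GG_z}=\sigma(P_\GG)$.
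Moreover $\sigma$ is an automorphism of $M$ which preserves degrees and fixes
$\mu$. It commutes with rotations, and with the shift up to a rotation. It
preserves $n(X)$ and $s(X)$, and for $\delta=0$ it multiplies $\eps(X)$ by
$z^{-n}$. So $E_z(X,j)=(\sigma X,j)$ is an equivariant bijection preserving
families.

Since $m$ divides $2e(r)$, we have $F(\sigma X)=\pm\sigma(F(X))$, which gives
the claim on degrees. Finally, $\sigma(y)=(x/z\ze)^d$ is the monomial attached
to the root $z\ze$ of $\sigma(\Phi)$. So $\sigma$ carries runners, cores and
lowest vacant positions for $\Phi$ to those for $\sigma(\Phi)$. These determine
the cuspidal pairs, the series and the parameters.

For $z\notin\mu$, the unipotent data of $\GG_z$ are by definition obtained from
those of $\GG$ by applying $\sigma$, and there is nothing to prove.
\end{proof}

The same substitution transports the results of Sections~\ref{sec:HC}
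and~\ref{sec:fam} to all scalar twists.

\section{Families and Rouquier blocks}   \label{sec:fam}

Rouquier blocks are the blocks of a cyclotomic Hecke algebra over the Rouquier
ring $R$, which we take large enough for the algebra to split over its field of
fractions. In $R$, the elements $x$ and $x^k-1$ for $k\ge1$ are units. If
$S_\chi^{-1}\in R$, then $\{\chi\}$ is a block \cite[\S1.2]{Ch10}.

\begin{thm}   \label{thm:fam}
 The bijection in Theorem~\ref{thm:HC} maps every Rouquier block of
 $\cH_\GG(\LL,\la)$ into a single family.
\end{thm}

\begin{proof}
We may assume $w\ge1$. The \emph{content} of the box $(i,k)$ of $\al^\eta$ is
$Q_\eta y^{k-i}\in M$. Let $D(\al)$ be the multiset of the degrees of the
contents of $\al$. Let $J_1=T_0$ and $J_{i+1}=y^{-1}T_iJ_iT_i$ be the
Jucys--Murphy elements. By \cite{AK94}, a symmetric polynomial in the $J_i$ is
central in $\tilde\cH$, and acts on the module labelled by $\al$ through its
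value at the contents of $\al$.

Let $A$ be the $R$-algebra generated by the coefficients of
$\prod_i(\tau-J_i^m)$, where $\tau$ is an indeterminate. As $s_0$ divides $m$,
it is a central subalgebra of $R\cH_\GG(\LL,\la)$. The central character
$A\to R$ of $\chi_{\al,j}$ sends this polynomial to
$\prod_{k\in D(\al)}(\tau-x^{mk})$. Modulo any maximal ideal of $R$ the element
$x$ has infinite order, so the reduction of this product still determines
$D(\al)$. Hence the kernels belonging to distinct multisets $D(\al)$ are
pairwise comaximal. Their intersection is zero by semisimplicity. By the Chinese
remainder theorem $A$ contains idempotents separating them. So $D(\al)$ is
constant on Rouquier blocks.

Summing along the rows of $\al$ gives, in the group ring $\ZZ M$,
$$\sum_{b\in X}b-\sum_{b\in X_0}b
  =(1-y^{-1})\sum_{c\text{ content of }\al}c,$$
with contents counted with multiplicity. Applying the homomorphism
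$\deg:M\to\ZZ$, we see that $D(\al)$ determines the multiset of degrees of $X$.
This proves the theorem for blocks in which no $\mu$-stable symbol occurs.

Now let $X$ be $\mu$-stable, say $X=\mu\{x^{k_1},\dots,x^{k_r}\}$. Then
$\Delta(X)$ equals $\pm\Delta(\mu)^r$ times a power of $x$ times
$\prod_{i<i'}(x^{mk_i}-x^{mk_{i'}})^m$. So $F(X)$ is a unit of $R$. The same
holds for $F(X_0)$, because $X_0$ is $\mu$-stable too, and for $1-y$, which
divides $1-x^\ell$. As $s(\al)=s_0=m$, Proposition~\ref{prop:key} shows that the
Schur element of $\chi_{\al,j}$ is a unit. So $\chi_{\al,j}$ forms a block by
itself.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

For primitive groups, most of the corresponding statement can be obtained
without knowing any parameters. Write $a(f)$ for the valuation of $f$ at $x=0$
and $A(f)$ for its degree. Chlouveraki \cite{Ch08a,Ch08b,Ch10} has shown that
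$a(S_\chi)$ and $A(S_\chi)$ are each constant on the Rouquier blocks of any
cyclotomic Hecke algebra. Her standing hypothesis on symmetrising forms is the
subject of \cite{CCPP}, where it is proved in general. By contrast, \cite{Ma26}
uses only the constancy of $a+A$.

We take two facts from the tables of \cite{BMM14}, without verifying them
independently. The second is also displayed in \cite[\S7]{Ma26}. They concern a
split primitive spets $\GG$ whose group $W$ is not a Weyl group.
\begin{enumerate}[(i)]
 \item Every unipotent degree of $\GG$ and of its Levi subspetses is a unit of
  $R$ divided by an algebraic integer $f_\rho$. If $\rho$ is alone in its
  family, then $f_\rho$ is a unit.
 \item Distinct families with more than one element have distinct invariants
  $(a,A)$, except for two pairs of families of $G_{34}$, with $(a,A)=(11,103)$
  and $(23,115)$.
\end{enumerate}

\begin{prop}   \label{prop:prim}
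 For such a $\GG$, assume given a cyclotomic Hecke algebra and an injection
 $\chi\mapsto\rho_\chi$ of its characters into $\Uch(\GG)$ satisfying the degree
 formula of Theorem~\ref{thm:HC}. Then each Rouquier block is mapped into a
 single family, or into one of the two exceptional pairs in {\rm(ii)}.
\end{prop}

\begin{proof}
By (i), $S_\chi^{-1}$ is $f_\la/f_{\rho_\chi}$ times a unit of $R$. If
$\rho_\chi$ is alone in its family, this lies in $R$, so $\{\chi\}$ is a block.
Every other block therefore meets only families with more than one element. By
Chlouveraki's theorem and the degree formula, these families have the same
$(a,A)$. Now apply~(ii).
\end{proof}

\section{Open problems}   \label{sec:prob}

The following would be needed for a proof of the whole of \cite[Thm~1]{Ma26} in
the style of this paper.
\begin{itemize}
\item An analogue of Proposition~\ref{prop:key} for the primitive groups and the
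 non-monomial twists. For these we know no proof of the Howlett--Lehrer
 formula, of the local determination of parameters, or of their compatibility
 with Ennola $d$-ality that avoids checking cases.
\item An argument, independent of the parameters, which separates the families
 of $G_{34}$ left over in Proposition~\ref{prop:prim}.
\end{itemize}

\end{document}
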